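\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\tuple}[1]{\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\triangleq}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Prob}[2]{\mathbf{Pr}_{#1}\left[#2\right]}

\begin{document}

\title{FPTAS for Ferromagnetic Ising Models on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the ferromagnetic Ising model on a hypergraph, an edge contributes a factor $\beta>1$ when all its vertices have the same spin, and each vertex of spin $1$ contributes a factor $\lambda<1$. On graphs, the partition function can be approximated for all such parameters. For edges of size $k\ge4$, the known algorithms need either a condition on the degrees or an interaction strong enough for the Lee--Yang theorem to hold. In this paper, we locate the boundary of tractability on hypergraphs of arbitrary degree. For $k\ge5$ and $\lambda\le \ee/(k-1)$, we give a deterministic fully polynomial-time approximation scheme (FPTAS) for every $\beta$. For $\ee/(k-4)\le\lambda<1$, the problem is \#BIS-hard for some $\beta$. We also show that, for fixed $\lambda<1$ and large $k$, the problem passes from \#BIS-hard to tractable at $\beta=(1+\lambda)^k$, up to a factor that depends only on $\lambda$. The algorithm is a correlation decay algorithm, although the model has no strong spatial mixing.
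\end{abstract}

\section{Introduction}

Much is known about approximating the partition functions of two-state spin systems on graphs. For anti-ferromagnetic systems, correlation decay gives an FPTAS up to the uniqueness threshold~\cite{Wei06,SST14,LLY13}, and Yin and Zhang recently removed the degree bound from several such results~\cite{YZ26}. For the ferromagnetic Ising model, Jerrum and Sinclair gave a randomized scheme for every graph, temperature and uniform field~\cite{JS93}. Lu, Yang and Zhang~\cite{LYZ16} carried correlation decay over to hypergraphs, where one interaction may involve many particles. They treated the hardcore model and the anti-ferromagnetic Ising model.

In this paper, we study the \emph{ferromagnetic} Ising model on hypergraphs. A monochromatic edge has weight $\beta>1$ and any other edge has weight $1$. A vertex $v$ has weight $\lambda_v<1$ if its spin is $1$, and weight $1$ if its spin is $0$. An edge of size three is equivalent to a triangle, so the algorithm of Jerrum and Sinclair applies to edges of size at most three. We ask how much of their theorem survives for larger edges. The main obstacle is that the degrees are unbounded. Pinning vertices to spin $1$ can then flip an arbitrarily large region, and strong spatial mixing fails for every constant field.

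The closest previous work is by Liu, Sinclair and Srivastava~\cite{LSS19}. Sharpening a theorem of Suzuki and Fisher~\cite{SF71}, they showed that the Lee--Yang theorem holds for edges of size at most $k$ when
\begin{equation}\label{eq:LY}
\beta\ge 1+2^{k-1}\cos^{k-1}\tuple{\frac{\pi}{k-1}},
\end{equation}
and that this range is optimal. In this range they obtained an FPTAS for $\lambda\neq1$ on hypergraphs of bounded degree. Barvinok~\cite{Bar26} treats general multi-spin interactions, but the field he needs grows with the total interaction at a vertex. Outside the range \eqref{eq:LY}, we know of no earlier algorithm, deterministic or randomized, for all hypergraphs at any constant $\lambda>0$. On the negative side, Goldberg and Jerrum~\cite{GJ12,GJ13} proved \#BIS-hardness in zero field when the edge size is unbounded. Here \#BIS is the problem of counting independent sets in bipartite graphs, which is conjectured to be hard to approximate~\cite{DGGJ04}.

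\subsection{Our results}

The formal definitions are in Section~\ref{sec:prelim}. None of our algorithms needs a bound on the degree, and the exponents of their running times do not depend on it. Our first result holds for every interaction strength.

\begin{theorem}\label{thm:field}
Let $k\ge5$, $\beta>1$ and $0<\lambda\le \frac{\ee}{k-1}$ be constants. There is an FPTAS for the partition function of the Ising model with interaction $\beta$ and fields in $(0,\lambda]$, on all hypergraphs with edges of size at most $k$.
\end{theorem}

Our second result holds for every $\lambda<1$. It replaces the base $2$ in \eqref{eq:LY} by $1+\lambda$.

\begin{theorem}\label{thm:interaction}
Let $0<\lambda<1$ be a constant, and consider the Ising model with fields in $(0,\lambda]$.
\begin{enumerate}
\item For constants $k\ge2$ and $\beta>1+\frac{(1+\lambda)^{k-1}}{1-\lambda}$, there is an FPTAS on all hypergraphs with edges of size at most $k$.
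\item For every $B>1+\lambda$ there is a constant $K$ such that there is an FPTAS on all hypergraphs, of any edge size, in which each edge $e$ has interaction $\beta_e\ge KB^{\abs e}$.
\end{enumerate}
\end{theorem}

Our third result shows that both theorems are close to optimal.

\begin{theorem}\label{thm:hard}
Let $0<\lambda<1$ and $\beta>1$ be rational. Approximating the partition function of the Ising model on $k$-uniform hypergraphs is \#BIS-hard in each of the following cases.
\begin{enumerate}
\item $k\ge4+\ee/\lambda$, $\beta=1+\lambda$, and every vertex has field $\lambda$.
\item $(1+\lambda)^{k-4}\ge625\beta$, and the fields are chosen from $(0,\lambda]$.
\end{enumerate}
\end{theorem}

Thus, for $\lambda\le\ee/4$, the model is tractable for all $\beta$ if $k\le1+\ee/\lambda$, and \#BIS-hard for some $\beta$ if $k\ge4+\ee/\lambda$. At most three edge sizes lie in between. For fixed $\lambda$ and large $k$, the tractable and hard ranges of $\beta$ differ by a factor that does not depend on $k$. The base $1+\lambda$ in Theorem~\ref{thm:interaction} is exact: for rational $1<B<1+\lambda$ and any rational $K>0$, the interaction $\beta=KB^k$ is \#BIS-hard once $k$ is large.

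\subsection{Our techniques}

We build on the method of Lu, Yang and Zhang~\cite{LYZ16}. They replace the self-avoiding walk tree by a computation tree tailored to hyperedges. They then multiply the decay rate by a factor that grows with the edge size, and charge each edge a matching amount of depth. A single inequality then gives both decay and a polynomial running time.

Their Ising recursion evaluates an edge through two chains of conditional marginals. One chain pins the vertices of the edge to $0$, and the other pins them to $1$. In the ferromagnetic case the second chain cannot be controlled. We keep the first chain and replace the second by one instance, in which the edge is \emph{contracted} into the root. Contraction only lowers fields, so no vertex is ever pinned to $1$. This step is the edge expansion of Fortuin and Kasteleyn~\cite{FK72}. See~\cite{Gri94} for its hypergraph form, and~\cite{SS25,FGY26} for recent algorithmic uses of such expansions on graphs.

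We use the modified decay rate twice. First, an edge with $w+1$ vertices costs $w$ units of depth, and we prove that it contracts the error by $\alpha^w$. Second, we remove only one edge per step, so the branching does not depend on the degree. This requires each step to gain a constant factor even at a root of huge degree. Guo and Lu~\cite{GL18}, working with ferromagnetic systems on graphs, measure the relative error of a normalized marginal ratio $\rho$ against $\log(1/\rho)$. With that choice, the gain of one step tends to zero with $\rho$. We use $\rho^{-\kappa}-1$ for a small constant $\kappa$ instead. The small power plays for the degree the role that the factor $w^c$ plays for the edge size in~\cite{LYZ16}.

The hardness proof combines the encoding of a bipartite graph by hyperedges from~\cite{GJ12} with the theorem of Cai et al.~\cite{CGG16} on the bipartite hardcore model.

\subsection{Discussion and open problems}

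We do not determine the exact threshold for a fixed $k$. Our analysis treats the value of the contracted instance as a free variable, and this loses little only when $\lambda^{k}$ is small. In particular, the case $k=4$ with $1<\beta<2$ and $\lambda$ close to $1$ remains open.

If only the all-$0$ configuration of an edge is rewarded, the model is the hardcore model on a bipartite graph with a degree bound on one side. Weitz's tree is available in that case, which was studied by Liu and Lu~\cite{LL15} and, up to the uniqueness threshold, by Chen, Liu and Yin~\cite{CLY23}. It would be interesting to know whether the Ising model also has a threshold described exactly by trees.

The exponent of our running time grows as $\beta$ approaches $1$. The compression method of~\cite{YZ26} may remove this dependence.

\section{Preliminaries}\label{sec:prelim}

A hypergraph $G(V,\mathcal E)$ has a vertex set $V$ and a multiset $\mathcal E$ of nonempty subsets of $V$. All numbers in an instance are rational. An FPTAS is a deterministic algorithm that, given an instance and $0<\eps<1$, outputs $\hat Z$ with $\ee^{-\eps}\le\hat Z/Z\le\ee^{\eps}$ in time polynomial in the input length and $1/\eps$. Logarithms are natural.

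\subsection{Hypergraph two state spin model}

We use the labeled model of~\cite{LYZ16}, with ferromagnetic labels. Each vertex $v$ has a field $\lambda_v>0$, and each edge $e$ has labels $\beta_e\ge\gamma_e\ge1$. The weight of $\sigma:V\to\set{0,1}$ is
\[
\prod_{v:\,\sigma(v)=1}\lambda_v\prod_{e:\,\sigma|_e\equiv0}\beta_e\prod_{e:\,\sigma|_e\equiv1}\gamma_e .
\]
The partition function $Z(G)$ is the sum of all weights, and $\Prob{G}{\cdot}$ denotes the Gibbs measure. The Ising model is the case $\beta_e=\gamma_e$. For a vertex $v$, called the \emph{root}, let
\[
\rho(G,v)\defeq\frac1{\lambda_v}\cdot\frac{\Prob{G}{\sigma(v)=1}}{\Prob{G}{\sigma(v)=0}} .
\]

For $k\ge2$, let $c_k$ be the unique positive solution of $(\ee c)^{k-1}+(k-1)c=1$, and put
\[
\lambda^\star_k\defeq c_k\,\ee^{1+c_k},\qquad \lambda^\star_1\defeq1 .
\]
For example, $\lambda^\star_4\approx0.83$, $\lambda^\star_5\approx0.74$ and $\lambda^\star_6\approx0.63$. We prove the following general theorem.

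\begin{theorem}\label{thm:main}
Fix rational constants $0<\lambda<\Lambda<1$ and $\beta_0>1$, and an integer $k\ge1$ with $\lambda<\lambda^\star_k$. Call an edge $e$
\begin{itemize}
\item \emph{light} if $\abs e\le k$ and $\beta_e\ge\beta_0$;
\item \emph{heavy} if $\beta_e\ge1+(1+\Lambda)^{\abs e-1}/(1-\Lambda)$.
\end{itemize}
Call an instance \emph{admissible} if all its fields lie in $(0,\lambda]$ and every edge is light or heavy. There is an FPTAS for the partition function of admissible instances.
\end{theorem}

Theorems~\ref{thm:field} and~\ref{thm:interaction} are special cases, as we check in Appendix~\ref{app:main}.

\subsection{Bipartite hardcore model}

Let $H$ be a bipartite graph with parts $X$ and $Y$. Its hardcore partition function at activity $\nu$ is
\begin{equation}\label{eq:hc}
Z_{\mathrm{hc}}(H,\nu)\defeq\sum_{I\text{ independent}}\nu^{\abs I}
=\sum_{S\subseteq X}\nu^{\abs S}(1+\nu)^{\abs{\set{y\in Y:\ N(y)\cap S=\varnothing}}}.
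\end{equation}
Hardness always refers to approximation-preserving reductions~\cite{DGGJ04}.

\begin{proposition}[Cai et al.~\cite{CGG16}]\label{prop:cai}
Let $\Delta\ge3$ and $\nu>\lambda_c(\Delta)\defeq\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}$. Approximating $Z_{\mathrm{hc}}(H,\nu)$ on bipartite graphs of maximum degree at most $\Delta$ is \#BIS-hard.
\end{proposition}

\section{Hypergraph Ferromagnetic Model}

Throughout this section, the constants of Theorem~\ref{thm:main} are fixed and all instances are admissible.

\subsection{Recursion for computing marginal probability}\label{sec:recursion}

An edge $e=\set u$ can be removed, without changing the Gibbs measure, by multiplying $\lambda_u$ by $\gamma_e/\beta_e\le1$. We do this to the input and after each operation below, so every edge has at least two vertices.

\begin{itemize}
\item \emph{Deletion.} $G-e$ is $G$ without the edge $e$.
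\item \emph{Pinning.} $G|_{u=0}$ is obtained by removing the vertex $u$ and replacing each edge $e\ni u$ by $e\setminus\set u$, with labels $(\beta_e,1)$. Its Gibbs measure is that of $G$ conditioned on $\sigma(u)=0$.
\item \emph{Contraction.} For an edge $e$ containing the root $v$, $G/e$ is obtained from $G-e$ by merging the vertices of $e$ into one vertex, again called $v$, with field $\prod_{u\in e}\lambda_u$. The other edges keep their labels. Its Gibbs measure is that of $G-e$ conditioned on $e$ being monochromatic.
\end{itemize}

These operations never increase a field or the size of an edge, and they do not change the label $\beta_e$ of a surviving edge. So they preserve admissibility.

If $v$ lies in no edge, then $\rho(G,v)=1$. Otherwise, let $e=\set{v,u_1,\dots,u_w}$ be the first edge containing $v$. Define
\[
G_1\defeq(G-e)|_{v=0},\qquad G_{i+1}\defeq G_i|_{u_i=0}\quad(1\le i<w).
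\]
The \emph{children} of $(G,v)$ are the $w+2$ rooted instances
\[
(G-e,v),\quad (G/e,v),\quad (G_1,u_1),\ \dots,\ (G_w,u_w).
\]
Let $\ell_i\in(0,\lambda]$ be the field of $u_i$ in $G_i$, and let $\lambda_v'$ be the field of $v$ in $G/e$. Put
\[
a\defeq\beta_e-1,\qquad \mu\defeq\frac{\gamma_e-1}{\beta_e-1}\cdot\frac{\lambda'_v}{\lambda_v}\in[0,\lambda^w].
\]
For $\mathbf r=(r_0,r_*,r_1,\dots,r_w)\in(0,1]^{w+2}$, define
\begin{equation}\label{eq:f}
f(\mathbf r)\defeq\frac{r_0+x\mu r_*}{1+x},\qquad\text{where}\quad x\defeq a\prod_{i=1}^w\frac1{1+\ell_ir_i}.
\end{equation}

\begin{lemma}\label{lem:recursion}
We have $\rho(G,v)=f(\mathbf r)$, where $\mathbf r$ lists the values of $\rho$ at the children in the order above.
\end{lemma}

The proof is in Appendix~\ref{app:recursion}.

\paragraph{The range of the recursion}
On $(0,1]^{w+2}$ we have $x\ge a(1+\lambda)^{-w}$. For both light and heavy edges, this is at least $x_0\defeq\min\set{1,(\beta_0-1)2^{-k}}$. Since $\mu\le\lambda$,
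\begin{equation}\label{eq:range}
0<f(\mathbf r)\le\frac{1+x\mu}{1+x}\le\bar\rho\defeq\frac{1+x_0\lambda}{1+x_0},\qquad \lambda<\bar\rho<1 .
\end{equation}
Every child has fewer edges than $G$. By induction, $\rho(G,v)\in(0,\bar\rho]$ whenever $v$ lies in an edge.

\subsection{The algorithm to compute marginal probability}

We truncate the recursion, charging $w$ units of depth for an edge with $w+1$ vertices. For an integer $L$, let
\[
\rho(G,v,L)\defeq
\begin{cases}
1&\text{if $v$ lies in no edge},\\
\lambda&\text{if $v$ lies in an edge and $L\le0$},\\
f(\hat{\mathbf r})&\text{otherwise},
\end{cases}
\]
where $\hat{\mathbf r}$ lists the values $\rho(G',v',L-w)$ at the children $(G',v')$. By \eqref{eq:range}, $\rho(G,v,L)$ also lies in $(0,\bar\rho]$ whenever $v$ lies in an edge.

\begin{lemma}\label{lem:decay}
There are constants $C>0$ and $0<\alpha<1$, depending only on $\lambda,\Lambda,\beta_0,k$, such that
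\[
\abs{\rho(G,v,L)-\rho(G,v)}\le C\alpha^L
\]
for every admissible $G$, every root $v$ and every integer $L$.
\end{lemma}

We prove this lemma in the next subsection. Theorem~\ref{thm:main} follows from it by a standard argument, given in Appendix~\ref{app:main}.

\subsection{Correlation decay}

For $0<\kappa<1$, let
\[
\Psi(r)\defeq r^{-\kappa}-1,\qquad \phi(r)\defeq-\log(1-r^\kappa).
\]
On $(0,1)$, the function $\phi$ is positive and increasing, with $r\phi'(r)=\kappa/\Psi(r)$ and $\phi'(r)\ge\kappa$.

We begin with two technical lemmas, both proved in Appendix~\ref{app:tech}. Let $c>0$ be the solution of $c\,\ee^{1+c}=\lambda$. For $R\in(0,\lambda]$, put
\[
s_\kappa(R)\defeq\frac R{1+R}\cdot\frac{(\lambda/R)^\kappa-1}\kappa,\qquad
s_0(R)\defeq\frac R{1+R}\log\frac\lambda R .
\]

\begin{lemma}\label{lem:s}
As $\kappa\to0^+$, $s_\kappa$ converges to $s_0$ uniformly on $(0,\lambda]$. Moreover,
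\[
s_0(R)\le c\qquad\text{and}\qquad s_0(R)+\log(1+R)\le\log(1+\lambda).
\]
\end{lemma}

For $\xi,\zeta\in[0,1]$ and $\mu\ge0$, define
\[
M_\kappa(\xi,\zeta,\mu)\defeq(1-\zeta)^{1-\kappa}(1-\xi)^\kappa+\zeta^{1-\kappa}(\xi\mu)^\kappa .
\]

\begin{lemma}\label{lem:light}
Let $q,\xi_0\in(0,1)$ and $0<\mu<(1-q)\ee^q$. For all sufficiently small $\kappa>0$,
\[
\max_{\xi\in[\xi_0,1],\ \zeta\in[0,1]}\Big(M_\kappa(\xi,\zeta,\mu)+\kappa q\abs{\xi-\zeta}\Big)<1 .
\]
\end{lemma}

The next lemma bounds the amortized decay rate, including the factor for the edge size.

\begin{lemma}\label{lem:amortized}
There are $\kappa,\alpha\in(0,1)$, depending only on $\lambda,\Lambda,\beta_0,k$, such that the function $f$ of any light or heavy edge satisfies
\[
\alpha^{-w}\sum_{j\in\set{0,*,1,\dots,w}}\frac{\Psi(r_j)}{\Psi(f(\mathbf r))}\abs{\frac{\partial\log f(\mathbf r)}{\partial\log r_j}}\le1
\]
for every $\mathbf r\in(0,1]^{w+2}$.
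\end{lemma}

\begin{proof}
Write $f=f(\mathbf r)$ and
\[
\xi\defeq\frac x{1+x},\qquad \zeta\defeq\frac{\xi\mu r_*}f,\qquad R_i\defeq\ell_ir_i .
\]
Then $f=(1-\xi)r_0+\xi\mu r_*$, so $1-\zeta=(1-\xi)r_0/f>0$. Differentiating \eqref{eq:f} gives
\[
\frac{\partial\log f}{\partial\log r_0}=1-\zeta,\qquad
\frac{\partial\log f}{\partial\log r_*}=\zeta,\qquad
\frac{\partial\log f}{\partial\log r_i}=(\xi-\zeta)\frac{R_i}{1+R_i}.
\]
Let $M\defeq M_\kappa(\xi,\zeta,\mu)$ and $Q\defeq\sum_{i=1}^ws_\kappa(R_i)\ge0$. The expressions for $\zeta$ and $1-\zeta$ show that
\[
(1-\zeta)r_0^{-\kappa}+\zeta r_*^{-\kappa}=f^{-\kappa}M .
\]
Since $1/r_i\le\lambda/R_i$, we also have $\frac{R_i}{1+R_i}\Psi(r_i)\le\kappa s_\kappa(R_i)$. Hence
\[
\sum_j\Psi(r_j)\abs{\frac{\partial\log f}{\partial\log r_j}}\le f^{-\kappa}M-1+\kappa Q\abs{\xi-\zeta}.
\]
It is therefore enough to prove
\begin{equation}\label{eq:goal}
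M+f^\kappa\kappa Q\abs{\xi-\zeta}\le\alpha^w,
\end{equation}
because the sum is then at most $\alpha^wf^{-\kappa}-1\le\alpha^w\Psi(f)$. For each kind of edge, we show that \eqref{eq:goal} holds for every sufficiently small $\kappa$, with some $\alpha<1$ depending on $\kappa$. We then fix a common $\kappa$ and take the larger $\alpha$.

\medskip\noindent\emph{Light edges.}
Here $1\le w\le k-1$. We first show that the largest size is the worst. The function $t\mapsto(\ee c)^t+tc$ is convex and equals $1$ at $t=0$. Since $\lambda<\lambda^\star_k$, we have $c<c_k$, so this function is less than $1$ at $t=k-1$. It is therefore less than $1$ at $t=w$, and
\[
\lambda^w=(\ee c)^w\ee^{wc}<(1-wc)\,\ee^{wc}.
\]
Choose $q_w\in(wc,1)$ with $\lambda^w<(1-q_w)\ee^{q_w}$. By Lemma~\ref{lem:s}, $Q\le q_w$ for all small $\kappa$. We also know that $f\le1$, $\mu\le\lambda^w$ and $\xi\ge\xi_0\defeq x_0/(1+x_0)$. So the left side of \eqref{eq:goal} is at most
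\[
M_\kappa(\xi,\zeta,\lambda^w)+\kappa q_w\abs{\xi-\zeta}.
\]
There are finitely many values of $w$. By Lemma~\ref{lem:light}, for every small $\kappa$ all these expressions are bounded by one constant $\alpha_1<1$. Then \eqref{eq:goal} holds with $\alpha=\alpha_1^{1/k}$.

\medskip\noindent\emph{Heavy edges.}
Fix $\lambda'\in(\lambda,\Lambda)$ and let
\[
\tau\defeq\max\set{\frac{1+\lambda'}{1+\Lambda},\ \frac\lambda\Lambda}<1,\qquad N\defeq(1-\xi)\ee^Q+\xi\mu .
\]
By Lemma~\ref{lem:s}, for all small $\kappa$ we have $s_\kappa(R)+\log(1+R)\le\log(1+\lambda')$ on $(0,\lambda]$. Hence
\[
(1-\xi)\ee^Q\le\frac{\ee^Q}x=\frac{\ee^Q\prod_i(1+R_i)}a\le\frac{(1+\lambda')^w}a\le(1-\Lambda)\tau^w .
\]
Also $\mu\le\lambda^w\le\Lambda\tau^w$. Thus $N\le\tau^w$. We claim that the left side of \eqref{eq:goal} is at most $N^\kappa$, which proves \eqref{eq:goal} with $\alpha=\tau^\kappa$.

Suppose first that $\zeta\le\xi$. Then $\abs{\xi-\zeta}\le1-\zeta$ and $f\le f/r_0=(1-\xi)/(1-\zeta)$. Using $1+\kappa Q\le\ee^{\kappa Q}$ and then H\"older's inequality, we obtain
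\[
M+f^\kappa\kappa Q\abs{\xi-\zeta}
\le(1-\zeta)^{1-\kappa}\big((1-\xi)\ee^Q\big)^\kappa+\zeta^{1-\kappa}(\xi\mu)^\kappa\le N^\kappa .
\]

Now suppose that $\zeta>\xi$, so that $\abs{\xi-\zeta}\le1-\xi$. Put $N_0\defeq1-\xi+\xi\mu\le1$. Then $f\le N_0$, and $M\le N_0^\kappa$ by H\"older's inequality. Hence
\[
M+f^\kappa\kappa Q\abs{\xi-\zeta}\le N_0^\kappa\big(1+\kappa(1-\xi)Q\big)\le\big(N_0\,\ee^{(1-\xi)Q}\big)^\kappa .
\]
By convexity, $\ee^{(1-\xi)Q}\le1+(1-\xi)(\ee^Q-1)$. Since $N_0\le1$, it follows that
\[
N_0\,\ee^{(1-\xi)Q}\le N_0+(1-\xi)(\ee^Q-1)=N .
\]
This proves the claim.
\end{proof}

We can now bound the truncation error.

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Take $\kappa$ and $\alpha$ from Lemma~\ref{lem:amortized}. If $v$ lies in no edge, the estimate is exact. For all other rooted instances, we prove by induction on $\max\set{0,L}$ that
\begin{equation}\label{eq:induction}
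\abs{\phi(\rho(G,v,L))-\phi(\rho(G,v))}\le\phi(\bar\rho)\,\alpha^L .
\end{equation}
Both arguments of $\phi$ lie in $(0,\bar\rho]$, so \eqref{eq:induction} holds when $L\le0$.

Let $L>0$. Let $\mathbf r$ and $\hat{\mathbf r}$ be the exact and estimated values at the children. Let $J$ index the children whose root lies in an edge. For $j\notin J$ we have $r_j=\hat r_j=1$, and we put $r_j(t)\defeq1$. For $j\in J$ and $t\in[0,1]$, define $r_j(t)\in(0,\bar\rho]$ by
\[
\phi(r_j(t))=(1-t)\phi(r_j)+t\,\phi(\hat r_j).
\]
Since $r\phi'(r)=\kappa/\Psi(r)$, the chain rule gives
\[
\frac{\mathrm d}{\mathrm dt}\,\phi\big(f(\mathbf r(t))\big)
=\sum_{j\in J}\frac{\Psi(r_j(t))}{\Psi(f(\mathbf r(t)))}\cdot\frac{\partial\log f}{\partial\log r_j}(\mathbf r(t))\cdot\big(\phi(\hat r_j)-\phi(r_j)\big).
\]
By the induction hypothesis, each last factor is at most $\phi(\bar\rho)\alpha^{L-w}$ in absolute value. By Lemma~\ref{lem:amortized}, the derivative is then at most $\phi(\bar\rho)\alpha^L$ in absolute value. Integrating over $t$ proves \eqref{eq:induction}. Since $\phi'\ge\kappa$, the lemma holds with $C=\phi(\bar\rho)/\kappa$.
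\end{proof}

\section{Hardness}

This section proves Theorem~\ref{thm:hard}. We first explain how to force vertices to have spin $0$.

Consider an Ising instance with $n$ vertices, $m$ edges and all fields at most $1$. Suppose that the vertices of a set $F$, called \emph{anchors}, have field at most $\eps2^{-n}\beta^{-m}$. The configurations in which some anchor has spin $1$ have total weight at most $\eps$. The remaining configurations have total weight $Z^0\ge1$. Hence $Z^0\le Z\le(1+\eps)Z^0$, and it suffices to show that $Z^0$ is hard to approximate.

When fields may be chosen from $(0,\lambda]$, we give the anchors such a field directly. When every field must equal $\lambda$, we attach pendant edges to each anchor, each with $k-1$ new vertices. Summing over the new vertices of one pendant edge multiplies $Z$ by the known constant $(1+\lambda)^{k-1}+\beta-1$, and multiplies the field of the anchor by
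\[
\frac{(1+\lambda)^{k-1}+(\beta-1)\lambda^{k-1}}{(1+\lambda)^{k-1}+\beta-1}<1 .
\]
So $O(n+m+\log(1/\eps))$ pendant edges per anchor suffice, where $n$ and $m$ are counted before they are attached.

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 1]
Put $h=k-3\ge4$. Then
\[
\lambda_c(k-1)=\frac1h\tuple{1+\frac1h}^{h+1}<\frac{\ee(h+1)}{h^2}<\frac\ee{h-1}\le\lambda .
\]
Let $H$ be a bipartite graph with parts $X,Y$ and maximum degree at most $k-1$. Take the vertices of $X$, each with field $\lambda$. For each $y\in Y$, add an edge consisting of $N(y)$ and $k-\abs{N(y)}\ge1$ new anchors. When the anchors have spin $0$, this edge has weight $\beta=1+\lambda$ if all of $N(y)$ has spin $0$, and weight $1$ otherwise. By \eqref{eq:hc}, $Z^0=Z_{\mathrm{hc}}(H,\lambda)$. Proposition~\ref{prop:cai} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 2]
Let $t$ be the least integer with $(1+\lambda)^t>5$, and put $\nu=(1+\lambda)^t-1$. Since $(1+\lambda)^t\le5(1+\lambda)$, we have $\lambda_c(3)=4<\nu<9$. Put $a=\beta-1$, $j=k-1-3t$ and $D=(1+\lambda)^j$. The hypothesis gives
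\[
D\ge\frac{(1+\lambda)^{k-4}}{125}\ge5\beta .
\]
In particular, $j>0$.

We claim that there are an integer $p\ge1$ and rationals $D_1,\dots,D_p\in[1,D]$ with
\begin{equation}\label{eq:tune}
\prod_{i=1}^p\tuple{1+\frac a{D_i}}=1+\nu .
\end{equation}
If $a\ge\nu$, take $p=1$ and $D_1=a/\nu$. Otherwise $a<9$ and $D\ge5$, so $(1+a/D)^2\le1+a$. Consecutive intervals of the form $[(1+a/D)^p,(1+a)^p]$ then overlap, so one of them contains $1+\nu$. For that $p$, start with every $D_i$ equal to $D$, and lower them to $1$ one at a time until \eqref{eq:tune} holds. All but at most one of them then lie in $\set{1,D}$, so the remaining one is rational too. This proves the claim. Each $D_i$ is a product of at most $j$ factors $1+\ell$ with rational $\ell\in(0,\lambda]$.

Let $H$ be a bipartite graph with parts $X,Y$ and maximum degree at most $3$. Replace each vertex of $X$ by $t$ copies, each with field $\lambda$. For each $y\in Y$ and $1\le i\le p$, add an edge consisting of
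\begin{itemize}
\item all copies of the neighbors of $y$;
\item at most $j$ new vertices, whose fields $\ell$ satisfy $\prod(1+\ell)=D_i$;
\item enough new anchors to bring the size to $k$.
\end{itemize}
Since $3t+j=k-1$, every edge contains an anchor.

Set the anchors to $0$ and sum over the new vertices of the second kind. The edge for $(y,i)$ contributes $D_i+a$ if all copies of the neighbors of $y$ have spin $0$, and $D_i$ otherwise. Next, for each vertex of $X$, the assignments to its copies that are not identically $0$ have total field weight $\nu$. By \eqref{eq:hc} and \eqref{eq:tune},
\[
Z^0=(D_1\cdots D_p)^{\abs Y}\,Z_{\mathrm{hc}}(H,\nu).
\]
Proposition~\ref{prop:cai} with $\Delta=3$ completes the proof.
\end{proof}

\appendix

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:field} and~\ref{thm:interaction}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=\set{v_1,\dots,v_n}$. Let $G^{(i)}$ be obtained from $G$ by pinning $v_1,\dots,v_{i-1}$ to $0$, and let $\lambda^{(i)}\le\lambda$ be the field of $v_i$ in $G^{(i)}$. The all-$0$ configuration has weight $W\defeq\prod_e\beta_e$, where the product is over the edges of the input. Therefore
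\[
Z(G)=\frac W{\Prob{G}{\sigma\equiv0}}=W\prod_{i=1}^n\tuple{1+\lambda^{(i)}\rho(G^{(i)},v_i)}.
\]
Choose a positive integer $L=O(\log(2n/\eps))$ with $C\alpha^L\le\eps/n$. Output this product with each $\rho(G^{(i)},v_i)$ replaced by $\rho(G^{(i)},v_i,L)$. By Lemma~\ref{lem:decay}, the logarithm of each factor changes by at most $\eps/n$. So the output has the required accuracy.

For the running time, we show by induction on $L\ge0$ that computing $\rho(G,v,L)$ evaluates $f$ at most $(3^L-1)/2$ times. There is no evaluation if $L\le0$, and at most one if $w\ge L$. If $w<L$, then since $3\le w+2\le3^w$, the number of evaluations is at most
\[
1+(w+2)\,\frac{3^{L-w}-1}2\le\frac{3^L-1}2 .
\]
Each evaluation has at most $n+1$ children, and they can be built in polynomial time.

All arithmetic can be done exactly. Every field that occurs is a product of input fields and ratios of labels, with at most one factor for each vertex and each edge, so it has polynomial length. After clearing denominators, $f$ is a quotient of two polynomials of degree at most one in each variable. So the length of a computed value exceeds the total length of its arguments by at most a polynomial in the input length. The total time is polynomial in $3^L=(2n/\eps)^{O(1)}$ and the input length.
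\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
We show that $\ee/(k-1)<\lambda^\star_k$ for $k\ge5$. Put $w=k-1\ge4$, and let $c$ satisfy $c\,\ee^{1+c}=\ee/w$. Then $c\,\ee^c\le1/4$, so $c<0.21$ and $\ee c<0.571$. Hence
\[
wc=\ee^{-c}\le\frac1{1+c}\le1-0.8c,\qquad (\ee c)^w\le\ee c\cdot0.571^3<0.51c .
\]
Thus $(\ee c)^w+wc<1$, which means that $c<c_k$ and $\ee/w<\lambda^\star_k$. Now apply Theorem~\ref{thm:main} with a rational upper bound on the fields that is below $\lambda^\star_k$, and with a rational $\beta_0\in(1,\beta]$. Every edge is light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interaction}]
The hypotheses are strict, so we may increase $\lambda$ slightly and assume that it is rational. In part~1, every edge is heavy for a rational $\Lambda>\lambda$ close enough to $\lambda$. In part~2, take a rational $\Lambda$ with $\lambda<\Lambda<\min\set{1,B-1}$, and let $K=1+1/(1-\Lambda)$. Again every edge is heavy. In both cases Theorem~\ref{thm:main} applies, with its size bound for light edges set to $1$.
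\end{proof}

\section{Proof of Lemma~\ref{lem:recursion}}\label{app:recursion}

\begin{proof}
Write $P$ for the Gibbs measure of $G-e$, and put $b=\gamma_e-1$. The weight of the edge $e$ is $1+a\,\mathbf 1[\sigma|_e\equiv0]+b\,\mathbf 1[\sigma|_e\equiv1]$. Hence
\[
\lambda_v\,\rho(G,v)=\frac{P[\sigma(v)=1]+b\,P[\sigma|_e\equiv1]}{P[\sigma(v)=0]+a\,P[\sigma|_e\equiv0]} .
\]
By the definitions of $\rho$ and of contraction,
\[
\frac{P[\sigma(v)=1]}{P[\sigma(v)=0]}=\lambda_vr_0,\qquad
\frac{P[\sigma|_e\equiv1]}{P[\sigma|_e\equiv0]}=\lambda_v'r_* .
\]
Conditioning on the vertices of $e$ one at a time gives
\[
\frac{P[\sigma|_e\equiv0]}{P[\sigma(v)=0]}=\prod_{i=1}^w\Prob{G_i}{\sigma(u_i)=0}=\prod_{i=1}^w\frac1{1+\ell_ir_i}=\frac xa .
\]
Dividing the numerator and the denominator by $P[\sigma(v)=0]$, we get
\[
\lambda_v\,\rho(G,v)=\frac{\lambda_vr_0+(b/a)\,x\,\lambda_v'r_*}{1+x}=\lambda_v\,\frac{r_0+x\mu r_*}{1+x}. \qedhere
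\]
\end{proof}

\section{Proofs of Lemmas~\ref{lem:s} and~\ref{lem:light}}\label{app:tech}

Both proofs use the fact that, for $y>0$, the quantity $(y^\kappa-1)/\kappa$ decreases to $\log y$ as $\kappa$ decreases to $0$.

\begin{proof}[Proof of Lemma~\ref{lem:s}]
Extend $s_0$ and $s_\kappa$, for $0<\kappa<1$, by the value $0$ at $R=0$. They are then continuous on $[0,\lambda]$, and $s_\kappa$ decreases pointwise to $s_0$. By Dini's theorem the convergence is uniform.

Since $\log\lambda=1+c+\log c$, we have
\[
\log\frac\lambda R=1+c+\log\frac cR\le c+\frac cR=\frac{c(1+R)}R .
\]
This gives $s_0(R)\le c$. Finally, with $p=R/(1+R)$, concavity of the logarithm gives
\[
s_0(R)+\log(1+R)=p\log\frac\lambda p+(1-p)\log\frac1{1-p}\le\log(1+\lambda). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
On the compact set $[\xi_0,1]\times[0,1]$, consider the continuous functions
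\[
g_\kappa(\xi,\zeta)\defeq\frac{1-M_\kappa(\xi,\zeta,\mu)}\kappa-q\abs{\xi-\zeta}.
\]
We can write
\[
\frac{1-M_\kappa}\kappa=(1-\zeta)\,\frac{1-\big(\frac{1-\xi}{1-\zeta}\big)^\kappa}\kappa+\zeta\,\frac{1-\big(\frac{\xi\mu}\zeta\big)^\kappa}\kappa,
\]
where a term with coefficient zero is read as zero. So as $\kappa$ decreases to $0$, $g_\kappa$ increases pointwise to
\[
g_0(\xi,\zeta)=(1-\zeta)\log\frac{1-\zeta}{1-\xi}+\zeta\log\frac\zeta{\xi\mu}-q\abs{\xi-\zeta},
\]
which may be $+\infty$. It suffices to show that $g_0>0$ everywhere. Indeed, the open sets $\set{g_\kappa>0}$ then grow as $\kappa$ decreases and cover a compact set. So $g_\kappa$ has a positive minimum for every small $\kappa$, which is the assertion of the lemma.

The first term of $g_0$ is at least $\xi-\zeta$, because $\log y\ge1-1/y$. Put $t=\zeta/\xi\ge0$, and choose $\theta\in\set{q,-q}$ so that $q\abs{1-t}=\theta(1-t)$. Then
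\[
\frac{g_0}\xi\ge1-\theta+\tuple{t\log\frac t\mu-t+\theta t}\ge1-\theta-\mu\,\ee^{-\theta},
\]
since the bracket is smallest at $t=\mu\ee^{-\theta}$. For $\theta=q$, the right side is positive by the hypothesis $\mu<(1-q)\ee^q$. For $\theta=-q$, it is greater than $1+q-(1-q)\ee^{2q}$. This is nonnegative because $\tanh q\le q$.
\end{proof}

\end{document}
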